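\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\CZ{\mathcal{C}_\Z}
\def\CZhat{\widehat{\mathcal{C}}_\Z}
\def\CFm{\operatorname{CF}^-}
\def\HFm{\operatorname{HF}^-}
\def\HFp{\operatorname{HF}^+}
\def\HFi{\operatorname{HF}^\infty}
\def\HFred{\operatorname{HF}_{\mathrm{red}}}
\def\conn{\mathbin{\#}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}

\title{Homology concordance via two Dehn surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hom, Levine, and Lidman proved that the homology concordance group, modulo knots in $S^3$, is infinitely generated and has elements of infinite order. We derive both statements from one comparison between the $d$-invariants of two Dehn surgeries. The proof uses no knot Floer homology, and it also recovers Zhou's theorem that this quotient has infinite rank.
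\end{abstract}

\maketitle

\section{Introduction}

Oriented knots $K_0 \subset Y_0$ and $K_1 \subset Y_1$ in oriented homology $3$-spheres are \emph{homology concordant} if $-K_0 \sqcup K_1$ bounds a smoothly embedded annulus in some smooth homology cobordism from $Y_0$ to $Y_1$. Restricting to pairs $(Y,K)$ in which $Y$ bounds a homology $4$-ball, the equivalence classes form an abelian group $\CZhat$ under connected sum, with $-(Y,K) = (-Y,-K)$. The classes of knots in $S^3$ form a subgroup $\CZ$. The quotient $\CZhat/\CZ$ measures the failure of knots to bound piecewise-linear disks in homology balls.

Levine \cite{Levine} showed that this quotient is nontrivial. The purpose of this note is to give a short proof of the following stronger result.

\begin{theorem}[Hom--Levine--Lidman {\cite[Theorem 1.1]{HLL}}]\label{thm:main}
The quotient $\CZhat/\CZ$ is infinite. In fact:
\begin{enumerate}
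\item\label{it:gen} The knots in a finite collection of $3$-manifolds never generate $\CZhat/\CZ$. In particular, this group is not finitely generated.
\item\label{it:order} $\CZhat/\CZ$ has an element of infinite order.
\end{enumerate}
\end{theorem}

The two parts have separate proofs in \cite{HLL}. For \eqref{it:gen}, the rational surgery mapping cone is used to bound the variation of $d(Y_{1/n}(K))$ over $n>0$ in terms of
\[
N_Y = \min\{ N \ge 0 \mid U^N \cdot \HFred(Y) = 0\},
\]
and a plumbing computation supplies examples with large variation. That argument does not control multiples of a knot \cite[Remark 1.6]{HLL}. For \eqref{it:order}, the invariants $\tau$ and $\varepsilon$ are developed for knots in homology spheres, and then evaluated on an example using the filtered mapping cone of Hedden and Levine \cite{HeddenLevine}. Later, Zhou \cite{Zhou} found a $\Z^\infty$ subgroup, Dai, Hom, Stoffregen, and Truong \cite{DHST} showed that it is a summand, and Zhou \cite{Zhou2} found such a summand generated by knots in the boundary of one contractible manifold. These proofs also depend on computing knot Floer complexes in surgered manifolds.

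We show that $d$-invariants suffice for both parts, provided that one of the surgery coefficients is allowed to grow with the multiple of the knot. When $H_1(M)$ has odd order, let $d(M)$ denote the $d$-invariant of the $3$-manifold $M$ in its unique spin structure. For a knot $K$ in a homology sphere $Y$ and an odd integer $p>0$, set
\[
\delta_p(Y,K) = d(Y_p(K)) - \frac{p-1}{4} - d(Y_{1/2}(K)).
\]
This is a homology concordance invariant (Lemma \ref{lem:formal}). It vanishes for knots in $S^3$ by a formula of Ni and Wu \cite[Proposition 1.6]{NiWu}.

\begin{example}[cf.\ {\cite[Example 1.3]{HLL}}]\label{ex:core}
Let $J \subset S^3$ be a knot with meridian $\mu$ and longitude $\lambda$, and let $K$ be the core of the surgery in $Z = S^3_{-1}(J)$. The exterior of $K$ is that of $J$, with meridian $\mu - \lambda$ and longitude $\lambda$. The slopes $1$ and $1/2$ on $K$ are therefore $\mu$ and $\mu+\lambda$, so
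\begin{equation}\label{eq:core}
Z_1(K) = S^3 \qquad\text{and}\qquad Z_{1/2}(K) = S^3_1(J).
\end{equation}
Thus $\delta_1(Z,K) = -d(S^3_1(J))$, which equals $2$ for the right-handed trefoil.
\end{example}

For $n \ge 1$, let $Z_n$ be $-1$-surgery on the positive torus knot $T_{2,4n-1}$, and let $K_n \subset Z_n$ be the core. Sections \ref{sec:upper} and \ref{sec:lower} establish an upper and a lower bound:

\begin{proposition}\label{prop:upper}
For every knot $K$ in a homology sphere $Y$ and every odd prime $p$, we have $\delta_p(Y,K) \le 2N_Y$.
\end{proposition}

\begin{proposition}\label{prop:lower}
For all $n,k \ge 1$ and every odd $p \ge k$, the connected sum of $k$ copies of $(Z_n,K_n)$ has $\delta_p \ge 2n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $N \ge 0$, let $G_N \subset \CZhat$ consist of the classes that have a representative $(Y,K)$ with $N_Y \le N$. This is a subgroup by Lemma \ref{lem:formal}\eqref{it:N}, and it contains $\CZ$ because $\HFred(S^3)=0$. The manifold $Z_n \conn -Z_n$ bounds a homology ball, so, writing $O$ for the unknot, we may define
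\[
\xi_n = [(Z_n,K_n) \conn (-Z_n,O)] \in \CZhat.
\]
We claim that
\begin{equation}\label{eq:claim}
k\xi_n \notin G_{n-1} \quad \text{for all } k \neq 0.
\end{equation}
We may assume $k>0$. Choose an odd prime $p \ge k$. By Proposition \ref{prop:lower} and Lemma \ref{lem:formal}\eqref{it:unknot}, we have $\delta_p(k\xi_n) \ge 2n$. On the other hand, $\delta_p \le 2n-2$ on $G_{n-1}$ by Proposition \ref{prop:upper}. This proves \eqref{eq:claim}.

Taking $n=1$ shows that $\xi_1$ has infinite order modulo $\CZ$, which is \eqref{it:order}. For \eqref{it:gen}, let $Y_1, \dots, Y_m$ be homology spheres and put $N = \max_i N_{Y_i}$. The subgroup $G_N$ contains $\CZ$ and every class represented by a knot in a connected sum of copies of the $\pm Y_i$, but it does not contain $\xi_{N+1}$.
\end{proof}

We end the introduction with remarks on the scope and the sources of the argument.

\begin{remark}
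Since the subgroups $G_N$ exhaust $\CZhat$, we can choose $n_1 < n_2 < \cdots$ with $\xi_{n_i} \in G_{n_j-1}$ whenever $i<j$. Applying \eqref{eq:claim} to the last term of a linear relation shows that the $\xi_{n_j}$ are independent modulo $\CZ$. This recovers \cite[Theorem 1.1]{Zhou}. We do not obtain a summand as in \cite{DHST}. Nor do we arrange that our manifolds bound contractible $4$-manifolds, an additional feature of the examples used for \eqref{it:gen} in \cite{HLL}.
\end{remark}

\begin{remark}
The use of $N_Y$, of cores of negative surgeries, and of the sum with $(-Z_n,O)$ all come from \cite{HLL}; see also \cite{HHSZ}. Proposition \ref{prop:upper} is a variant of \cite[Proposition 1.4]{HLL}, and related estimates appear in \cite{Gainullin}. Our proof of it adapts the exact sequence arguments of \cite[Sections 4 and 7]{OSabs}. The two constructions in Section \ref{sec:lower} are familiar for knots in $S^3$. See \cite{OwensStrle, Sato} for definite fillings of surgeries, and \cite{CochranGompf, Peters, CHH} for crossing changes. What we add is the observation that, applied to sums of cores, they keep $\delta_p$ large for every multiple.
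\end{remark}

\subsection*{Organization}
Section \ref{sec:upper} states the results of Ozsv\'ath and Szab\'o that we need and proves Proposition \ref{prop:upper}. Section \ref{sec:lower} proves Proposition \ref{prop:lower}. Singular homology has integer coefficients, and Floer homology has coefficients in $\F = \Z/2$.

\section{$d$-invariants and reduced Floer homology}\label{sec:upper}

For a rational homology sphere $M$ with Spin$^c$ structure $\fs$, the \emph{tower} of $\HFp(M,\fs)$ consists of the elements that lie in the image of every power of $U$. Its lowest grading is $d(M,\fs)$, and the quotient by it is $\HFred(M,\fs)$. The map $U$ has degree $-2$, and the tower of a homology sphere lies in even gradings.

For a knot $K$ in a homology sphere $Y$, let $\ft_0$ be the torsion Spin$^c$ structure on $Y_0(K)$. The invariant $d_{1/2}(Y_0(K))$ is the lowest grading in $\frac12 + 2\Z$ in which the map $\HFi(Y_0(K),\ft_0) \to \HFp(Y_0(K),\ft_0)$ is nonzero \cite[Section 4]{OSabs}.

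We use the following standard facts.
\begin{enumerate}[label=(\alph*)]
\item\label{f:add} The $d$-invariant is additive under connected sum and invariant under Spin$^c$ rational homology cobordism \cite[Theorem 1.2]{OSabs}.
\item\label{f:def} If $H_1(M)$ has odd order and $M$ bounds a smooth, spin, negative-definite $4$-manifold $X$ with $H_1(X)=0$, then $d(M) \ge b_2(X)/4$ \cite[Theorem 9.6]{OSabs}.
\item\label{f:mono} For a knot $K$ in a homology sphere $Y$, we have \cite[Corollary 9.14]{OSabs}
\[
d_{1/2}(Y_0(K)) - \tfrac12 \le d(Y_{1/2}(K)) \qquad\text{and}\qquad d(Y) \le d(Y_{-1}(K)).
\]
\item\label{f:torus} $d(S^3_1(T_{2,4n-1})) = -2n$. This is \cite[Corollary 1.5]{OSalt} for an alternating knot of signature $2-4n$.
\end{enumerate}
We also use the integer surgery exact sequence.

\begin{theorem}[{Ozsv\'ath--Szab\'o \cite[Theorem 9.19]{OSprop}, \cite[Lemma 7.11]{OSabs}}]\label{thm:sequence}
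Let $K$ be a knot in a homology sphere $Y$, and let $p$ be a positive integer. There are a Spin$^c$ structure $\fs$ on $Y_p(K)$, a set $S$ of Spin$^c$ structures on $Y_0(K)$ containing $\ft_0$, and a $U$-equivariant exact sequence
\[
\HFp(Y) \xrightarrow{F_1} \bigoplus_{\ft \in S} \HFp(Y_0(K),\ft) \xrightarrow{F_2} \HFp(Y_p(K),\fs).
\]
The component $F_1^0$ of $F_1$ in the $\ft_0$ summand has degree $-1/2$, and the restriction of $F_2$ to that summand has degree $(p-3)/4$.
\end{theorem}

We first record the formal properties used in the introduction.

\begin{lemma}\label{lem:formal}
Let $Y$ and $Y'$ be homology spheres, $K \subset Y$ a knot, and $p>0$ odd.
\begin{enumerate}
\item\label{it:inv} $\delta_p(Y,K)$ depends only on the homology concordance class of $(Y,K)$.
\item\label{it:unknot} $\delta_p((Y,K) \conn (Y',O)) = \delta_p(Y,K)$.
\item\label{it:N} If $N_Y, N_{Y'} \le N$, then $N_{-Y} \le N$ and $N_{Y \conn Y'} \le N$.
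\end{enumerate}
\end{lemma}

\begin{proof}
Surgery along a concordance annulus gives a homology cobordism between the $r$-surgeries on its ends. For $r=p$ or $1/2$, this cobordism has a unique spin structure, so \eqref{it:inv} follows from \ref{f:add}. Summing with $(Y',O)$ adds $d(Y')$ to both $d$-invariants in $\delta_p$, which gives \eqref{it:unknot}.

For \eqref{it:N}, recall that $\HFred(Y)$ is isomorphic to the torsion submodule of $\HFm(Y)$. As $\F[U]$ is a principal ideal domain, $N_Y \le N$ holds exactly when $\CFm(Y)$ is the direct sum of $\F[U]$ and a complex on which $U^N$ is null-homotopic. This condition passes to duals and to tensor products over $\F[U]$, which compute $\HFm$ of $-Y$ and of $Y \conn Y'$ \cite[Proposition 2.5 and Theorem 6.2]{OSprop}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Write $N = N_Y$ and $e = d_{1/2}(Y_0(K))$. Since $U^N$ maps $\HFp(Y)$ into the tower, it annihilates every element of odd grading.

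Choose a nonzero $y \in \HFp(Y_0(K),\ft_0)$ of grading $e$ in the image of $\HFi$. Since $U$ is invertible on $\HFi$, we have $y = U^N x$ for some $x$ of grading $e+2N$ that also comes from $\HFi$. Suppose that $F_2(x) = 0$. By exactness, $x = F_1^0(z)$ for some $z \in \HFp(Y)$, which we may take to be homogeneous of grading $e + 2N + \frac12$. This is an odd integer, so $y = F_1^0(U^N z) = 0$, a contradiction.

Hence $F_2(x) \ne 0$. Like $x$, this element is in the image of every power of $U$, so it lies in the tower. Its grading is $e + 2N + (p-3)/4$, and so \ref{f:mono} gives
\[
d(Y_p(K),\fs) \le \Bigl(e - \frac12\Bigr) + \frac{p-1}{4} + 2N \le d(Y_{1/2}(K)) + \frac{p-1}{4} + 2N.
\]

This is the desired inequality, because $\fs$ is the spin structure. That identification is standard, and for an odd prime $p$ it can be read off from the gradings. Extend $\fs$ over the $2$-handle cobordism $W$ from $Y$ to $Y_p(K)$, with first Chern class $m \in H^2(W) \cong \Z$. The gradings of $\HFp(Y_p(K),\fs)$ then lie in $\frac14(m^2/p - 5) + \Z$ \cite[Section 7]{OSfour}. As $F_2(x)$ has grading in $\frac14\Z$, the prime $p$ divides $m$. Thus $c_1(\fs) = 0$ in $H^2(Y_p(K)) \cong \Z/p$, and $\fs$ is spin.
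\end{proof}

\section{Connected sums of cores}\label{sec:lower}

Fix an odd integer $p>0$ and knots $J_1, \dots, J_p \subset S^3$. In this section, $(Y,K)$ denotes the connected sum of the cores of the surgeries $S^3_{-1}(J_i)$.

The core of an integer surgery is isotopic to a meridian of the original knot. Hence $(Y,K)$ has the following surgery diagram. The manifold $Y$ is obtained by $-1$-surgery on each component of the split link $J_1 \sqcup \dots \sqcup J_p$, and $K$ is the boundary of a disk $D \subset S^3$ that meets each $J_i$ transversely in one point. Orient the $J_i$ so that these intersections are positive.

Let $\mu_K$ and $\mu_i$ be the meridians of $K$ and $J_i$, and let $\ell$ be the longitude of $K$ determined by $D$. In $H_1(Y \smallsetminus K)$, the surgery on $J_i$ imposes the relation $\mu_i = \mu_K$, so $\ell = \sum_i \mu_i = p\mu_K$. Therefore $r$-surgery on $K \subset Y$ has coefficient $r-p$ in the diagram, whatever the knots $J_i$ are.

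\begin{lemma}\label{lem:p}
$d(Y_p(K)) \ge (p-1)/4$.
\end{lemma}

\begin{proof}
The manifold $Y_p(K)$ is given by the diagram with coefficient $0$ on $K$. Replace $K$ by a dotted circle \cite[Section 5.4]{GS}. That is, push the interior of $D$ into $B^4$, remove a neighborhood of it, and attach $-1$-framed $2$-handles along the $J_i$. The result is a $4$-manifold $X$ bounded by $Y_p(K)$, with one $1$-handle and with $p$ $2$-handles that each run over it once. Thus $H_1(X) = 0$ and
\[
H_2(X) = \Bigl\{ a \in \Z^p \Bigm| \sum a_i = 0 \Bigr\}, \qquad a \cdot a = -\sum a_i^2.
\]
This form is negative definite of rank $p-1$. It is even, since $\sum a_i^2 \equiv \sum a_i \pmod 2$. Hence $X$ is spin, and \ref{f:def} applies.
\end{proof}

\begin{lemma}\label{lem:half}
Suppose that each of $J_2, \dots, J_p$ can be unknotted by changing positive crossings to negative ones. Then $d(Y_{1/2}(K)) \le d(S^3_1(J_1))$.
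\end{lemma}

\begin{proof}
Let $M = Y_{1/2}(K)$, which is a homology sphere. A positive crossing of $J_i$ is made negative by blowing down a $-1$-framed circle $c$, where $c$ bounds a small disk that meets $J_i$ twice with opposite signs and misses $D$ and the other knots. The circle $c$ has linking number zero with every component of the diagram. Consequently, its Seifert framings in $S^3$ and in $M$ agree, and blowing it down changes no surgery coefficient. So the crossing change replaces $M$ by $M_{-1}(c)$, and by \ref{f:mono} it does not decrease the $d$-invariant.

We may therefore assume that $J_2, \dots, J_p$ are unknots. The core of $-1$-surgery on the unknot is $(S^3,O)$, so $(Y,K)$ is now the core of $S^3_{-1}(J_1)$. In this case $M = S^3_1(J_1)$ by \eqref{eq:core}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $J_1 = \dots = J_k = T_{2,4n-1}$, and let $J_{k+1}, \dots, J_p$ be unknots. Then $(Y,K)$ is the connected sum of $k$ copies of $(Z_n,K_n)$. Changing $2n-1$ of the positive crossings in the standard diagram of $T_{2,4n-1}$ unknots it. Lemmas \ref{lem:p} and \ref{lem:half}, together with \ref{f:torus}, now give
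\[
\delta_p(Y,K) \ge -d(Y_{1/2}(K)) \ge -d(S^3_1(T_{2,4n-1})) = 2n. \qedhere
\]
\end{proof}

\end{document}
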